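# An explicit duality for hypergeometric systems from groups with torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichelt, Sevenheck and Walther proved that the two better behaved GKZ systems are holonomically dual, and asked whether their functorial pairing agrees with the explicit pairing of Borisov and Han. We prove that it does. In particular, the Borisov–Han pairing is nondegenerate for every parameter. We obtain a closed, parameter-independent formula for the duality, allowing torsion and assuming neither homogeneity nor pointedness. It gives a perfect pairing at every Newton-nondegenerate point, in every characteristic. We also give a closed formula for every maximal Cohen–Macaulay coefficient module, and we determine all duality isomorphisms between the better behaved systems.

## 1. Introduction

### 1.1. Setting

Let $N$ be a finitely generated abelian group of rank $d\ge1$. Write $c\mapsto\bar c$ for the projection to $N/N_{\rm tor}=\mathbb Z^d$. Fix $a_1,\dots,a_n\in N$ such that the matrix $A=(a_{ij})$ with columns $\bar a_j$ has rank $d$. Put
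$$m=n-d,\qquad C=\sum_j\mathbb R_{\ge0}\bar a_j,\qquad \Delta=\operatorname{conv}(0,\bar a_1,\dots,\bar a_n),\qquad \varepsilon=\sum_j\bar a_j .$$
For $I\subseteq[n]=\{1,\dots,n\}$, let $A_I$ be the submatrix with columns in $I$, and put $a_I=\sum_{j\in I}a_j$ and $x^I=\prod_{j\in I}x_j$.

Fix an algebraically closed field $k$ and parameters $\hbar\in k$, $\beta\in k^d$. The *classical case* is $k=\mathbb C$, $\hbar=1$. Grade $R=k[y_1,\dots,y_n]$ by giving $y_j$ the *weight* $\bar a_j$. On a graded module, $\mathrm{wt}_i$ multiplies a homogeneous element by the $i$-th coordinate of its weight.

For a graded $R$-module $M$, consider the commuting operators
$$\partial_j=\hbar\frac{\partial}{\partial x_j}\pm y_j,\qquad \theta_i^\pm=\hbar\,\mathrm{wt}^M_i\pm\Big(\sum_ja_{ij}x_jy_j-\beta_i\Big)$$
on $k[x]\otimes M$. The $\theta_i^\pm$ are $k[x]$-linear. Their Koszul complex $\mathcal K^\pm(M)$ is the Euler–Koszul complex, and we write $H^\pm(M)$ for its zeroth homology. In the classical case and the notation of [RSW],
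$$H^+(M)=H_{A,0}(M;\beta),\qquad H^-(M)=H_{A,0}(M;-\beta)^- .$$

Call $v\in\mathbb R^d$ *generic* if $v\notin\mathbb Z^d+W$ for every proper subspace $W$ spanned by columns of $A$. For such $v$, the *conic module* $M_v$ has basis
$$\{[c]: c\in N,\ \bar c+v\in C\},\qquad y_j[c]=[c+a_j].$$
Let $K$ and $K^\circ$ be the preimages in $N$ of $C$ and of its interior. If $v$ is small and interior to $C$, then $M_v=k[K]$ and $M_{-v}=k[K^\circ]$. These two modules define the better behaved GKZ systems of Borisov and Horja [BHo1, BHo2].

Call a graded $R$-module $M$ *admissible* if its support is a finite union of $(k^*)^d$-orbits and it has a resolution
$$0\to P_m\xrightarrow{\phi_m}\cdots\xrightarrow{\phi_1}P_0\to M\to0\tag{1}$$
by finitely generated graded free modules. A nonzero admissible module is Cohen–Macaulay of pure dimension $d$. Conversely, the $d$-dimensional Cohen–Macaulay toric and ttoric modules of [MMW, RSW] are admissible. Put
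$$M^\dagger=\operatorname{Ext}^m_R(M,R)=\operatorname{coker}(P_{m-1}^*\to P_m^*).$$
We grade $M^\dagger$ so that the dual $p^*$ of a basis element $p\in P_m$ of weight $b$ has weight $\varepsilon-b$. This shift turns the dual parameter $-\beta-\varepsilon$ of [RSW] into $-\beta$.

### 1.2. Previous results

All the following results concern the classical case.

* Reichelt, Sevenheck and Walther [RSW, §§4.2, 5] extend [MMW, §6] to groups with torsion. They assume that $C$ is pointed and that the $\bar a_j$ generate $\mathbb Z^d$. For Cohen–Macaulay $M$ of dimension $d$ they obtain an isomorphism $\mathrm{ek}\colon\mathbb DH^+(M)\to H^-(M^\dagger)$. They deduce a nondegenerate pairing between the systems for $K$ and $K^\circ$ at a generic point, but give no formula for it.
* Borisov and Han [BH, Theorem 2.4 and §5] assume that $N$ is a lattice and that an integral linear form $\deg$ takes the value $1$ on every $a_j$. They give an explicit constant pairing of solutions for every $\beta$. They obtain its nondegeneracy for $\beta=0$ and for generic $\beta$.
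* Steiner [St2] shows that the dual of a normal homogeneous GKZ system is again a GKZ system. Goto and Matsubara-Heo [GM] give Laurent series for cohomology intersection numbers of regular GKZ systems. Fu [Fu] proves that, for a lattice $N$ and without pointedness, $H^+(\mathbb C[K])$ is a connection of the expected rank on the nondegenerate locus.

The closing remark of [RSW] poses the problem of comparing the first two pairings.

### 1.3. New results

For $|I|=d$ and $\det A_I\ne0$, put
$$B_v(I)=\Big\{c\in N:\ \bar c+v\in\sum_{j\in I}(0,1)\,\bar a_j\Big\},$$
and put $B_v(I)=\emptyset$ if $\det A_I=0$. Define
$$\Xi_v=\sum_{|I|=d}|\det A_I|\;x^I\sum_{c\in B_v(I)}[c]\otimes[a_I-c]\ \in\ H^+(M_v)\otimes_{k[x]}H^-(M_{-v}).\tag{2}$$
This expression has integer coefficients and involves neither $\beta$ nor $\hbar$.

Let $U\subseteq k^n$ be the *nondegenerate locus*. It consists of those $x$ such that, for each nonempty face $\Gamma$ of $\Delta$ not containing $0$, the equations
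$$\sum_{\bar a_j\in\Gamma}a_{ij}\,x_j\,t(a_j)=0\qquad(1\le i\le d)$$
have no solution $t\in\operatorname{Hom}(N,k^*)$. It is Zariski open, and it is dense in characteristic zero [Ko].

**Theorem A.** *For all $k,\hbar,\beta$ and all generic $v$, the modules $H^+(M_v)$ and $H^-(M_{-v})$ are vector bundles of rank $|N_{\rm tor}|\,d!\operatorname{vol}(\Delta)$ on $U$. The tensor $\Xi_v$ is horizontal, and it is nondegenerate at every point of $U$.*

Where a $D$-module $H$ is a vector bundle, the Spencer resolution identifies $\mathbb DH$ with $H^\vee$. There a morphism $\mathbb DH\to H'$ is a horizontal section of $H\otimes H'$, which we call its *tensor*. The associated pairing of solutions is evaluation on this tensor.

For a matrix $g(y)$ of polynomials, put
$$g^{(j)}=g(y_1',\dots,y_j',y_{j+1},\dots,y_n),\qquad g^{[j]}=\frac{g^{(j-1)}-g^{(j)}}{y_j-y_j'} .$$

**Theorem B.** *Consider the classical case.*

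1. *Let $M$ be admissible. Then $H^+(M)$ is holonomic and $\mathrm{ek}\colon\mathbb DH^+(M)\to H^-(M^\dagger)$ is an isomorphism. Wherever $H^+(M)$ is a vector bundle, the tensor of $\mathrm{ek}$ is*
$$\pm\sum_{J=\{j_1<\dots<j_m\}}(-1)^{j_1+\dots+j_m}\det(A_{J^c})\,x^{J^c}\,\phi_1^{[j_1]}\cdots\phi_m^{[j_m]} .\tag{3}$$
*Here $J^c=[n]\setminus J$, and the matrix product is read in $P_0\otimes_kP_m^*$ and mapped to $M\otimes_kM^\dagger$. The sign depends only on $n$ and $d$.*

2. *The module $M_v$ is admissible. There is a graded isomorphism $M_v^\dagger\cong M_{-v}$, independent of $\beta$, under which the tensor of $\mathrm{ek}$ is $\Xi_v$.*

**Theorem C.** *In the classical case, for every $\beta$, the natural map*
$$\operatorname{End}^{\rm gr}_R(M_v)\longrightarrow\operatorname{End}_D(H^+(M_v))$$
*is bijective. Hence every isomorphism $\mathbb DH^+(M_v)\cong H^-(M_{-v})$ has tensor $(g\otimes1)\Xi_v$ for a graded automorphism $g$ of $M_v$. If the $a_j$ generate $N$, the endomorphism ring is $\mathbb C[N_{\rm tor}]$.*

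**Corollary D.** *In the setting of [BH], and for every $\beta$, the Borisov–Han pairing is nondegenerate near each point of $U$. It equals the functorial pairing of [RSW] for a suitable identification $\mathbb C[K]^\dagger\cong\mathbb C[K^\circ]$ that does not depend on $\beta$. If the $a_j$ generate $N$, every $D$-module duality between the two systems induces a nonzero multiple of it.*

The new statements are the nondegeneracy of (2), the identification of the functorial pairing with (2) and (3), Theorem C in this generality, and Corollary D. Section 8 applies the non-pointed case to invert the higher residue pairing of a Laurent polynomial.

Several ingredients come from earlier work. The shape of (2) and the line argument in Lemma 4.1 are due to Borisov and Han, who were inspired by the Fulton–Sturmfels displacement rule. They also remarked that their coefficients form a Koszul cocycle [BH, §2]. Conic modules are known to be Cohen–Macaulay; see [BG]. Divided differences are used as in Lemma 2.1 in the theory of matrix factorizations [CM]. The Newton filtration argument of §5 follows Kouchnirenko [Ko] and Adolphson [Ad].

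## 2. Fundamental cocycles

For $R$-modules $M$ and $L$, put
$$\operatorname{Kos}(M,L)=\Lambda(dx_1,\dots,dx_n)\otimes_kM\otimes_kL,\qquad \delta=\sum_jdx_j\,(y_j-y_j'),$$
where $y_j$ acts on $M$ and $y_j'$ denotes the action of $y_j$ on $L$. We give $x_j$ and $dx_j$ the weight $-\bar a_j$. Complexes are totalized with the Koszul sign rule.

Suppose $M$ has a resolution (1). There are natural quasi-isomorphisms
$$\operatorname{Kos}(M,L)\twoheadleftarrow\operatorname{Kos}(P,L)\longrightarrow(P\otimes_RL)[-n].\tag{4}$$
The right map takes the coefficient of $dx_{[n]}=dx_1\cdots dx_n$. It is a quasi-isomorphism because the $y_j-y_j'$ form a regular sequence on $R\otimes_kL$ with quotient $L$. Therefore
$$H^d\operatorname{Kos}(M,L)=\ker(P_m\otimes_RL\to P_{m-1}\otimes_RL)=\operatorname{Hom}_R(M^\dagger,L).$$

Let $M'$ be graded, and let $\xi=\sum_{|I|=d}dx_I\,\xi_I\in\operatorname{Kos}(M,M')$ be a cocycle of weight zero. It determines a graded map $u_\xi\colon M^\dagger\to M'$. To compute this map, lift $\xi$ to a cocycle of weight zero
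$$\tilde\xi=\sum_{r=0}^m\tilde\xi_r,\qquad\tilde\xi_r\in\Lambda^{d+r}\otimes P_r\otimes M',\tag{5}$$
and take the image of $\tilde\xi_m$ in $P_m\otimes_RM'$. We call $\xi$ *fundamental* if $u_\xi$ is an isomorphism.

**Lemma 2.1.** *The element*
$$\xi=\sum_{J=\{j_1<\dots<j_m\}}(-1)^{j_1+\dots+j_m}\,dx_{J^c}\;\phi_1^{[j_1]}\cdots\phi_m^{[j_m]}\ \in\operatorname{Kos}(M,M^\dagger)$$
*is a cocycle of weight zero, and $u_\xi=\pm\mathrm{id}$ with a sign depending only on $n$ and $d$.*

*Proof.* Let $\phi$ be the matrix of the whole differential of $P$ in homogeneous bases. Regard $\phi^{(j)}$ and $\phi^{[j]}$ as odd operators on $\operatorname{Kos}(P,M^\dagger)$. From $\phi^2=0$ we get
$$\phi^{(j-1)}\phi^{[j]}+\phi^{[j]}\phi^{(j)}=0 .$$
Put $\sigma_j=\partial/\partial(dx_j)$ and $G_j=1-\sigma_j\phi^{[j]}$. Since $\delta\sigma_j+\sigma_j\delta=y_j-y_j'$, we have
$$(\delta+\phi^{(j-1)})\,G_j=G_j\,(\delta+\phi^{(j)}).$$

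Let $\omega=dx_{[n]}\sum_pp\otimes p^*$, where $p$ runs through the basis of $P_m$. It is killed by $\delta$. By the definition of $M^\dagger$, it is also killed by $\phi^{(n)}=\phi(y')$. Hence $G_1\cdots G_n\omega$ is killed by the total differential $\delta+\phi^{(0)}$. It has weight zero, its $P_m$-component is $\omega$, and its $P_0$-component maps to $\pm\xi$. ∎

**Example 2.2.** Let $|I|=d$ and $R_I=R/(y_j:j\notin I)$. Apply the lemma to the Koszul resolution of $R_I$. Only $J=I^c$ contributes, so $dx_I\otimes1\otimes1\in\operatorname{Kos}(R_I,R_I)$ is fundamental, for suitably shifted gradings.

## 3. From cocycles to duality

Let $\mathcal O$ be $k[x]$ or its localization at one nonzero polynomial. Let $D$ be generated by $\mathcal O$ and commuting elements $\partial_j$ with $[\partial_j,f]=\hbar\,\partial f/\partial x_j$. We extend $\mathcal K^\pm$ and $H^\pm$ to $\mathcal O$ without changing notation.

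The Leibniz rule makes the tensor product over $\mathcal O$ of two left $D$-modules a left $D$-module. Put $\operatorname{DR}(E)=(\Lambda(dx)\otimes E,\ \sum_j dx_j\partial_j)$. An element is *horizontal* if all $\partial_j$ kill it.

The transposition $f\mapsto f$, $\partial_j\mapsto-\partial_j$ exchanges left and right modules and is denoted by a superscript $t$. Put $\mathbb DH=\operatorname{Ext}_D^n(H,D)^t$. For holonomic $H$ in the classical case this is the holonomic dual.

We first recall the construction of $\mathrm{ek}$ from [MMW, RSW]. Suppose $M$ has a resolution (1) and $\mathcal K^+(M)$ resolves $H=H^+(M)$. Then $\mathcal K^+(P)$ is a free $D$-resolution of $H$ of length $n$. Its last term is $e_1\cdots e_d\,D\otimes_RP_m$, where the $e_i$ are the odd Koszul generators.

Put $E_i=\sum_ja_{ij}x_j\partial_j$. On the summand generated by a basis element $p$ of weight $b$, the operator $\theta_i^+$ is right multiplication by $E_i+\hbar b_i-\beta_i$. Its transpose is
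$$-\big(E_i+\hbar(\varepsilon-b)_i+\beta_i\big),$$
which gives $-\theta_i^-$ on the summand generated by $p^*$. So the cokernel of the last dual differential is $H^-(M^\dagger)$. This is the isomorphism
$$\mathrm{ek}\colon\mathbb DH\xrightarrow{\ \sim\ }H^-(M^\dagger),\qquad [p^*]\mapsto[p^*].\tag{6}$$

**Proposition 3.1.** *Let $M$ have a resolution (1), and let $\xi=\sum dx_I\,\xi_I\in\operatorname{Kos}(M,M')$ be a $d$-cocycle of weight zero. Put $H=H^+(M)$, $H'=H^-(M')$ and*
$$\Xi=\sum_{|I|=d}\det(A_I)\,x^I\,\xi_I\ \in H\otimes_{\mathcal O}H' .$$

1. *$\Xi$ is horizontal.*
2. *Suppose that $\mathcal K^+(M)$ resolves $H$ and that $H$ is finitely generated and projective over $\mathcal O$. Then the composite*
$$H^\vee\cong\mathbb DH\xrightarrow{\ \mathrm{ek}\ }H^-(M^\dagger)\xrightarrow{\ u_\xi\ }H'$$
*is contraction with $\pm\Xi$, with a sign depending only on $n$ and $d$. In particular, if $\xi$ is fundamental, then $H'$ is a vector bundle and $\Xi$ is everywhere nondegenerate.*

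*Proof.* **Step 1: a cocycle lifting $\Xi$.** Work first over $k[x]$, in the complex
$$\operatorname{DR}\big(\mathcal K^+(P)\otimes\mathcal K^-(M')\big)=\Lambda(dx,e,e')\otimes k[x]\otimes P\otimes M'.$$
Here $e_i$ and $e_i'$ have cohomological degree $-1$ and weight zero. The differential is
$$Q=\hbar\,\mathrm d+\delta+\phi+\sum_i\Big(\theta_i^+\frac{\partial}{\partial e_i}+\theta_i^-\frac{\partial}{\partial e_i'}\Big),$$
where $\mathrm d$ is the exterior derivative in $x$.

Let $\iota_i$ and $\mathcal L_i$ be contraction and Lie derivative along $\sum_ja_{ij}x_j\,\partial/\partial x_j$. Define
$$h_i=\iota_i-e_i-e_i' .$$
By Cartan's formula,
$$Qh_i+h_iQ=\hbar\mathcal L_i+\sum_ja_{ij}x_j(y_j-y_j')-\theta_i^+-\theta_i^-=\hbar\big(\mathcal L_i-\mathrm{wt}^P_i-\mathrm{wt}^{M'}_i\big).$$
The right side vanishes on elements of total weight zero, and each $h_i$ preserves total weight. The lift $\tilde\xi$ of (5) is constant in $x$, so $Q\tilde\xi=0$. Hence
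$$Z=h_d\cdots h_1\tilde\xi$$
is a cocycle of degree zero. Its image in $\operatorname{DR}(H\otimes H')$ is $\iota_d\cdots\iota_1\xi=\Xi$. This proves (1). We now localize to $\mathcal O$ and assume the hypotheses of (2).

**Step 2: a canonical map.** Let $\mathcal G$ be a resolution of $H$ of length $n$ by finitely generated projective $D$-modules. Consider the chain maps
$$\operatorname{DR}(H\otimes H')\longleftarrow\operatorname{DR}(\mathcal G\otimes H')\longrightarrow(\mathcal G^t\otimes_DH')[-n].$$
The left one is a quasi-isomorphism, because $H$ and the $\mathcal G_r$ are $\mathcal O$-flat. The right one takes the coefficient of $dx_{[n]}$ modulo the images of the $\partial_j$. Taking $H^0$ gives a map
$$\kappa\colon\{\text{horizontal elements of }H\otimes H'\}\longrightarrow\ker\big(\mathcal G_n^t\otimes_DH'\to\mathcal G_{n-1}^t\otimes_DH'\big)=\operatorname{Hom}_D(\mathbb DH,H').$$
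Both chain maps commute with comparison maps between resolutions, so $\kappa$ does not depend on $\mathcal G$. We compute $\kappa(\Xi)$ with two resolutions.

**Step 3: the Spencer resolution.** This is the Koszul complex, with odd generators $\eta_1,\dots,\eta_n$, of the endomorphisms
$$s_j(T\otimes z)=T\partial_j\otimes z-T\otimes\partial_jz$$
of $D\otimes_{\mathcal O}H$. It resolves $H$ for every $k$ and $\hbar$: its associated graded for the order filtration is the Koszul complex of the variables $\partial_j$ on $H[\partial_1,\dots,\partial_n]$. The transposed dual of $s_j$ is the operator $-s_j$ for $H^\vee$. This gives the identification $H^\vee\cong\mathbb DH$, $\lambda\mapsto[1\otimes\lambda]$.

Let $\Xi_1$ be the image of $\Xi$ under $z\otimes z'\mapsto(1\otimes z)\otimes z'$. Horizontality gives $\partial_j\Xi_1=s_j\Xi_1$. Hence $\prod_j(1+dx_j\,\eta_j)\,\Xi_1$ is a cocycle lifting $\Xi$. Its $n$-form part is $\pm dx_{[n]}\eta_1\cdots\eta_n\Xi_1$. Thus $\kappa(\Xi)$ is contraction with $\pm\Xi$.

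**Step 4: the Euler–Koszul resolution.** Take $\mathcal G=\mathcal K^+(P)$. The image of $Z$ in $\operatorname{DR}(\mathcal G\otimes H')$ is a cocycle lifting $\Xi$. Expand $h_d\cdots h_1$. Terms containing some $e_i'$ map to zero, and terms containing some $\iota_i$ have form degree less than $n$. So the $n$-form part is $\pm e_1\cdots e_d\,\tilde\xi_m$. Therefore $\kappa(\Xi)$ sends $[p^*]$ to $\pm u_\xi(p^*)$. By (6), $\kappa(\Xi)=\pm u_\xi\circ\mathrm{ek}$.

Comparing Steps 3 and 4 proves (2). ∎

## 4. The fundamental cocycle of a conic module

Define an element of weight zero by
$$\xi_v=\sum_{|I|=d}\operatorname{sgn}(\det A_I)\,dx_I\sum_{c\in B_v(I)}[c]\otimes[a_I-c]\ \in\operatorname{Kos}(M_v,M_{-v}).$$
It is well defined because $c\mapsto a_I-c$ is a bijection $B_v(I)\to B_{-v}(I)$. The tensor attached to it in Proposition 3.1 is $\Xi_v$.

**Lemma 4.1** (after [BH]). *We have $\delta\xi_v=0$.*

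*Proof.* Fix $J=\{j_0<\dots<j_d\}$ and $c\in N$, and put $\lambda_{j_r}=(-1)^r\det A_{J\setminus j_r}$. The coefficient of $dx_J\,[c]\otimes[a_J-c]$ in $\delta\xi_v$ is
$$\sum_{j\in J}\operatorname{sgn}(\lambda_j)\Big(\mathbf 1\big[c-a_j\in B_v(J\setminus j)\big]-\mathbf 1\big[c\in B_v(J\setminus j)\big]\Big).\tag{7}$$
We may assume $\lambda\neq0$. Then $\{w\in\mathbb R^J:A_Jw=\bar c+v\}$ is a line with direction $\lambda$. Since $v$ is generic, no point of this line has two integer coordinates. For the same reason, if $\lambda_j=0$, the constant coordinate $w_j$ is not an integer.

So the line meets the boundary of $[0,1]^J$ only transversally and in open facets. The two indicators in (7) record whether it meets the open facets $w_j=1$ and $w_j=0$, respectively. Thus (7) is the number of exits from the cube minus the number of entries, which is zero. ∎

Let $X\subseteq k^n$ be the zero set of the kernel of $R\to k[N]$, $y_j\mapsto[a_j]$. This kernel is the annihilator of $M_v$. We need the standard description of $X$.

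**Lemma 4.2.** *The points of $X$ are exactly those of the form $y_j=t(a_j)$ for $\bar a_j\in\tau$ and $y_j=0$ otherwise, where $\tau$ is a face of $C$ and $t\in\operatorname{Hom}(N,k^*)$. In particular, $X$ is a finite union of $(k^*)^d$-orbits.*

*Proof.* A point of $X$ is a monoid homomorphism $\sum_j\mathbb Na_j\to(k,\cdot)$, and the listed points are of this kind. Conversely, given $y\in X$, put $J=\{j:y_j\ne0\}$. Let $\tau$ be the face whose relative interior contains $\bar a_J$. It contains $\bar a_j$ for all $j\in J$. If $\bar a_l\in\tau$, then a positive multiple of $a_J$ lies in $a_l+\sum_j\mathbb Na_j$, so $l\in J$. Finally, $y$ defines a character of $\sum_{j\in J}\mathbb Za_j$, which extends to $N$ because $k^*$ is divisible. ∎

### A filtration

The sets defining $M_{\pm v}$ and $\xi_v$ do not change under small perturbations of $v$, so we assume that $v$ is rational. Choose positive rational numbers $\psi_1,\dots,\psi_n$.

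Let $\Gamma$ run through the facets of $\operatorname{conv}(0,\bar a_1/\psi_1,\dots,\bar a_n/\psi_n)$ not containing $0$. Let $\ell_\Gamma$ be the linear form equal to $1$ on $\Gamma$. Then $\ell_\Gamma(\bar a_j)\le\psi_j$ for all $j$. Put
$$J_\Gamma=\{j:\ell_\Gamma(\bar a_j)=\psi_j\},\qquad C_\Gamma=\sum_{j\in J_\Gamma}\mathbb R_{\ge0}\bar a_j,\qquad\psi=\max_\Gamma\ell_\Gamma .$$
The cones $C_\Gamma$ subdivide $C$. For $z\in C$ we have $\psi(z)=\ell_\Gamma(z)$ if and only if $z\in C_\Gamma$. By genericity, a point $\bar c\pm v$ of $C$ lies in exactly one $C_\Gamma$.

After multiplying all $\psi_j$ by a common positive integer, the $\psi_j$ and all values $\psi(\bar c\pm v)$ are integers. Give $y_j$ the *level* $\psi_j$, and give $[c]\in M_{\pm v}$ the level $\psi(\bar c\pm v)\geq0$.

If $z\in C$ and $z+\bar a_j\in C_\Gamma$, then
$$\psi(z+\bar a_j)=\ell_\Gamma(z)+\ell_\Gamma(\bar a_j)\le\psi(z)+\psi_j,$$
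with equality if and only if $z\in C_\Gamma$ and $j\in J_\Gamma$. Hence the level defines an increasing module filtration, and
$$\operatorname{gr}M_{\pm v}=\bigoplus_\Gamma M_{\pm v,\Gamma}.\tag{8}$$
Here $M_{\pm v,\Gamma}$ is the conic module of the subfamily $(a_j)_{j\in J_\Gamma}$, on which the other $y_j$ act by zero.

**Proposition 4.3.** *The module $M_v$ is admissible and $\xi_v$ is fundamental.*

*Proof.* Choose $(\psi_j)$ orthogonal to none of the finitely many minimal linear relations among the $\bar a_j$. Then each $J_\Gamma$ indexes a basis of $\mathbb R^d$. For $I=J_\Gamma$, the module $M_{\pm v,\Gamma}$ is free over $R_I$ with basis $B_{\pm v}(I)$.

Let $\mathcal M_\pm=k[s]\otimes M_{\pm v}$ be the Rees modules. They are $R[s]$-modules through
$$y_j[c]=s^{\psi_j+\psi(\bar c\pm v)-\psi(\bar c+\bar a_j\pm v)}[c+a_j].$$
They are graded by weight and by level, with $s$ of weight $0$ and level $1$. They specialize to $M_{\pm v}$ at $s=1$ and to (8) at $s=0$.

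By the graded Nakayama lemma, they are finitely generated. The minimal graded free resolution $\mathcal P$ of $\mathcal M_+$ reduces modulo $s$ to the minimal resolution of a sum of modules $R_I$, so it has length $m$. Setting $s=1$ gives a resolution (1) of $M_v$. Together with Lemma 4.2, this proves admissibility.

Now let $I$ be any set with $\det A_I\ne0$, and let $c\in B_v(I)$. Write $\bar c+v=\sum_{j\in I}w_j\bar a_j$ with $0<w_j<1$. Then
$$\psi(\bar c+v)\le\sum_{j\in I}w_j\psi_j,\qquad\psi(\bar a_I-\bar c-v)\le\sum_{j\in I}(1-w_j)\psi_j .$$
Both are equalities if $I$ is some $J_\Gamma$. Conversely, if $\bar c+v\in C_\Gamma$ and the first is an equality, then $\ell_\Gamma(\bar a_j)=\psi_j$ for all $j\in I$, so $I=J_\Gamma$. Thus the integer
$$\nu(I,c)=\sum_{j\in I}\psi_j-\psi(\bar c+v)-\psi(\bar a_I-\bar c-v)$$
is nonnegative, and it vanishes exactly when $I$ is one of the $J_\Gamma$.

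Multiply each term of $\xi_v$ by $s^{\nu(I,c)}$. This gives an element $\xi(s)$ of $\operatorname{Kos}(\mathcal M_+,\mathcal M_-)$, formed over $k[s]$. If $dx_j$ has level $-\psi_j$, then $\xi(s)$ is homogeneous of level zero. So $\delta\xi(s)$ is homogeneous. It vanishes at $s=1$ by Lemma 4.1, and is therefore zero.

Since $\mathcal M_+$ is free over $k[s]$, the constructions (4) and (5) work over $k[s]$. They give a homogeneous map
$$u(s)\colon\operatorname{coker}(\mathcal P_{m-1}^*\to\mathcal P_m^*)\longrightarrow\mathcal M_-$$
that specializes to $u_{\xi(0)}$ at $s=0$ and to $u_{\xi_v}$ at $s=1$. We have
$$\xi(0)=\sum_\Gamma\pm\,dx_{J_\Gamma}\sum_{c\in B_v(J_\Gamma)}[c]\otimes[a_{J_\Gamma}-c].$$
This is a direct sum of the cocycles of Example 2.2, matching the free summands of the two modules (8) bijectively. Hence $u(s)$ is bijective modulo $s$.

By Nakayama's lemma, $u(s)$ is surjective. Since $s$ is a nonzerodivisor on $\mathcal M_-$, the kernel $Y$ of $u(s)$ satisfies $Y/sY=0$, so $Y=0$. Setting $s=1$ shows that $u_{\xi_v}$ is an isomorphism. ∎

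## 5. Proof of Theorem A

Horizontality follows from Lemma 4.1 and Proposition 3.1(1).

Now take all $\psi_j$ equal to one positive integer $q$. Up to scaling, the $\Gamma$ in (8) are then the facets of $\Delta$ not containing $0$. Filter $\mathcal K^+(M_v)$ by level, giving $x_j$ level $0$ and $e_i$ level $q$. The associated graded complex is the sum over $\Gamma$ of the Koszul complexes of
$$F_i^\Gamma=\sum_{j\in J_\Gamma}a_{ij}x_jy_j\qquad(1\le i\le d)$$
on $k[x]\otimes M_{v,\Gamma}$.

Apply Proposition 4.3 and Lemma 4.2 to the subfamily $J_\Gamma$. The first shows that $M_{v,\Gamma}$ is Cohen–Macaulay of pure dimension $d$. The second shows that $x\in U$ if and only if, for every $\Gamma$, the only common zero of the $F_i^\Gamma$ on the support of $M_{v,\Gamma}$ is $y=0$. This condition is open, since that support is the cone over a projective algebraic set.

Let $\operatorname{Spec}\mathcal O\subseteq U$ be a principal open set. The Cohen–Macaulay module $\mathcal O\otimes M_{v,\Gamma}$ has pure dimension $n+d$, and the $d$ elements $F_i^\Gamma$ cut its support down to $\operatorname{Spec}\mathcal O\times\{0\}$. Hence their Koszul complex has no higher homology. Its zeroth homology is finite over $\mathcal O$ and Cohen–Macaulay of dimension $n$, so it is projective over $\mathcal O$.

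Let $r_\Gamma$ be its rank. The Hilbert series of $M_{v,\Gamma}$ for the level is $g(z)/(1-z^q)^d$, where $g$ is a polynomial with $g(1)=r_\Gamma$. Counting the $c\in N$ with $\bar c+v$ in large dilates of the pyramid over the corresponding facet of $\Delta$ shows that $r_\Gamma$ is $|N_{\rm tor}|\,d!$ times the volume of that pyramid. Hence $\sum_\Gamma r_\Gamma=|N_{\rm tor}|\,d!\operatorname{vol}(\Delta)$.

The filtration is exhaustive and bounded below. Therefore, over $\mathcal O$, the complex $\mathcal K^+(M_v)$ resolves $H^+(M_v)$, and $\operatorname{gr}H^+(M_v)$ is the sum of the projective modules just found. Thus $H^+(M_v)$ is finitely generated and projective of the stated rank. Propositions 3.1(2) and 4.3 give the remaining assertions. ∎

**Examples.** Take $v=1/2$.

* For $N=\mathbb Z$ and $A=(1,-1)$, the cone is not pointed. We get $\Xi_v=x_1[0]\otimes[1]+x_2[-1]\otimes[0]$, the Wronskian of Bessel's equation.
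* For $N=\mathbb Z/2\oplus\mathbb Z$, $a_1=(0,1)$ and $a_2=(1,1)$, the matrix of $\Xi_v$ is $\begin{pmatrix}x_1&x_2\\x_2&x_1\end{pmatrix}$. It is invertible exactly on $U=\{x_1^2\ne x_2^2\}$.

## 6. Proof of Theorem B

In this section and the next we are in the classical case, and $D$ is the Weyl algebra.

Let $M$ be admissible. Filter $\mathbb C[x]\otimes M$ by degree in $x$. This is a good filtration for the filtration of $D$ by degree in $x$, and the symbol of $\theta_i^+$ is $F_i=\sum_ja_{ij}x_jy_j$.

If $y$ lies in a torus orbit of dimension $r$, the matrix $(a_{ij}y_j)$ has rank $r$. So the equations $F_i=0$ define a space of $x$ of dimension $n-r$. There are finitely many orbits in $\operatorname{supp}M$, so the $F_i$ cut $\mathbb C^n\times\operatorname{supp}M$ down to dimension $n$.

Since $M$ is Cohen–Macaulay, the Koszul complex of the $F_i$ has no higher homology. Hence $\mathcal K^+(M)$ resolves $H^+(M)$, and $\operatorname{gr}H^+(M)$ has dimension at most $n$. Thus the Fourier transform of $H^+(M)$ is holonomic, and so is $H^+(M)$. In particular, the isomorphism (6) is defined on all of $\mathbb C^n$.

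Part (1) now follows from Proposition 3.1 and Lemma 2.1. Part (2) follows from Propositions 3.1 and 4.3, with the isomorphism $\pm u_{\xi_v}$, which does not involve $\beta$. ∎

## 7. Proofs of Theorem C and Corollary D

Theorem C is a global statement, and its analogue for local systems is false. Take the columns $(1,0),(1,1),(1,2)$, the module $\mathbb C[K]$ and $\beta=(0,-1)$. The two roots of $x_1+x_2t+x_3t^2$ form a basis of solutions. Monodromy permutes them, so the local system decomposes. For normal $\mathbb NA$ and $M=\mathbb C[\mathbb NA]$, the theorem is closely related to Steiner's description of these systems as mixed Gauss–Manin systems [St1]. We give a direct proof in general.

Put $H=H^+(M_v)$ and $H'=H^-(M_{-v})\cong\mathbb DH$. For $J\subseteq[n]$, let $D_J=D[\partial_j^{-1}:j\in J]$, and write $Y_J=D_J\otimes_DY$. This Ore localization is flat and stable under transposition. For holonomic $Y$ we therefore have $(\mathbb DY)_J=\operatorname{Ext}^n_{D_J}(Y_J,D_J)^t$. With biduality this gives
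$$Y_J=0\iff(\mathbb DY)_J=0.\tag{9}$$

**Lemma 7.1.** *An endomorphism of $H$ that vanishes on $H_{[n]}$ is zero.*

*Proof.* Let $Y$ be its image, and suppose $Y\ne0$. Since $Y_{[n]}=0$, there is a maximal $J\subsetneq[n]$ with $Y_J\ne0$. By maximality, each $\partial_j$ with $j\notin J$ acts locally nilpotently on $Y_J$.

As $Y$ is a quotient of $H$, some basis element of $M_v$ has nonzero image in $Y_J$. Apply a suitable monomial in the $\partial_j$ with $j\notin J$. We obtain $[c]\in M_v$ whose image $z\in Y_J$ is nonzero and is killed by all these $\partial_j$.

The support of the nonzero module $R[y_j^{-1}:j\in J]\,z$ contains a point of $X$ whose nonzero coordinates are exactly those in $J$. By Lemma 4.2, $J=\{j:\bar a_j\in\tau\}$ for a proper face $\tau$ of $C$. Choose a nonzero real linear form $\ell$ that is nonnegative on $C$ and zero on $\tau$. The Euler relation reads
$$\Big(\sum_j\ell(\bar a_j)x_j\partial_j+\ell(\bar c)-\ell(\beta)\Big)z=0 .$$
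Every term of the sum kills $z$, so $\ell(\bar c)=\ell(\beta)$.

Since $Y$ is also a submodule of $H$, its dual $\mathbb DY$ is a quotient of $H'$. By (9), the same set $J$ is maximal for $\mathbb DY$. The same argument, with the same $\ell$, gives $[c']\in M_{-v}$ with $\ell(\bar c')=-\ell(\beta)$. Hence
$$\ell(\bar c+v)+\ell(\bar c'-v)=0 .$$
By genericity, both $\bar c+v$ and $\bar c'-v$ lie in the interior of $C$, where $\ell>0$. This is a contradiction. ∎

*Proof of Theorem C.* Inverting all $y_j$ in $M_v$ gives $\mathbb C[N]$, because $\varepsilon$ is interior to $C$. Put $\vartheta_j=x_j\partial_j$. Then $D_{[n]}=\mathbb C[\vartheta]\otimes\mathbb C[\partial^{\pm1}]$, and so
$$H_{[n]}=\bigoplus_{c\in N}\frac{\mathbb C[\vartheta]}{(A\vartheta+\bar c-\beta)}\,[c].$$
Each summand is the ring of polynomial functions on an affine space parallel to $\ker_{\mathbb C}A$.

If $u\in\mathbb Z^n$ and $\sum_ju_ja_j=0$, then $\partial^u$ acts on each summand by the translation $\vartheta\mapsto\vartheta+u$. These $u$ are Zariski dense in $\ker_{\mathbb C}A$. So the common fixed space of these operators is $\bigoplus_c\mathbb C[c]=\mathbb C[N]$.

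Let $f\in\operatorname{End}_D(H)$. Its localization preserves this fixed space and is $R$-linear on it. It commutes with $E_i$, which acts on $[c]$ by $\beta_i-\bar c_i$, so it is graded. Since $M_v$ is a sum of weight spaces of $\mathbb C[N]$, it restricts to some $g\in\operatorname{End}_R^{\rm gr}(M_v)$.

The module $M_v$ generates $H_{[n]}$, so $f-H^+(g)$ vanishes on $H_{[n]}$. By Lemma 7.1, $f=H^+(g)$. The element $g$ is unique because $M_v$ embeds in $H_{[n]}$.

Any two duality isomorphisms differ by an automorphism of $H$, which gives the second assertion. Finally, restriction and localization identify $\operatorname{End}_R^{\rm gr}(M_v)$ with $\operatorname{End}_R^{\rm gr}(\mathbb C[N])$. If the $a_j$ generate $N$, this is the weight-zero part of $\mathbb C[N]$, namely $\mathbb C[N_{\rm tor}]$. ∎

*Proof of Corollary D.* Take $v$ generic, small and interior to $C$. Let $(\Phi_c)_{c\in K}$ and $(\Psi_c)_{c\in K^\circ}$ solve the better behaved systems with parameters $\beta$ and $-\beta$. In our notation, the pairing of [BH, Theorem 2.4] is
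$$\langle\Phi,\Psi\rangle=\sum_{|I|=d}|\det A_I|\,x^I\sum_{c\in B_v(I)}(-1)^{\deg c}\,\Phi_c\Psi_{a_I-c}.$$
The substitution $\Psi_c\mapsto(-1)^{\deg c}\Psi_c$ identifies the solutions of the second system with those of $H^-(M_{-v})$. Since $\deg a_I=d$, it turns $\langle\Phi,\Psi\rangle$ into evaluation on $(-1)^d\Xi_v$. The three assertions follow from Theorems A, B(2) and C, respectively. ∎

## 8. The inverse of the higher residue pairing

Let $N=\mathbb Z^d$ be generated by the $a_j$, and put $f=\sum_jx_jt^{a_j}$ on $(\mathbb C^*)^d$. Let $p$ be a nondegenerate critical point of $f$, with Hessian determinant $\mathsf h(p)$ in the coordinates $\log t_i$. Define the formal series $\langle g\rangle_{p,\hbar}=g(p)+O(\hbar)$ by the stationary phase expansion
$$\int_p g\,e^{f/\hbar}\,\frac{dt_1\cdots dt_d}{t_1\cdots t_d}\sim(-2\pi\hbar)^{d/2}\,\mathsf h(p)^{-1/2}\,e^{f(p)/\hbar}\,\langle g\rangle_{p,\hbar}.$$

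**Proposition 8.1.** *For nondegenerate critical points $p$ and $p'$, the following identity holds to all orders in $\hbar$:*
$$\sum_{|I|=d}|\det A_I|\,x^I\sum_{c\in B_v(I)}\langle t^c\rangle_{p,\hbar}\,\langle t^{a_I-c}\rangle_{p',-\hbar}=\delta_{pp'}\,\mathsf h(p).$$

*Proof.* Let $p$ and $p'$ vary holomorphically with $x$. Let $S$ be the left side divided by $\mathsf h(p)^{1/2}\mathsf h(p')^{1/2}$. Stationary phase expansions commute with differentiation in $x$ and with integration by parts. So the expansions of $t^ce^{\pm f/\hbar}$ are formal solutions of $H^\pm$ with $\beta=0$. Horizontality of $\Xi_v$, applied with $\hbar$ transcendental, gives
$$\hbar\,\partial S/\partial x_j+(p^{a_j}-p'^{\,a_j})\,S=0 .$$

If $p\ne p'$, then $p^{a_j}\ne p'^{\,a_j}$ for some $j$. Looking at the lowest power of $\hbar$ in $S$ shows that $S=0$.

If $p=p'$, then $S$ is constant in $x$. It depends only on $x/\hbar$, so its coefficient of $\hbar^r$ is homogeneous of degree $-r$ in $x$. This coefficient therefore vanishes for $r>0$. Since $|B_v(I)|=|\det A_I|$, the constant term is $\mathsf h(p)^{-1}\sum_I\det(A_I)^2x^Ip^{a_I}$. This equals $1$ by the Cauchy–Binet formula. ∎

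Suppose in addition that $C=\mathbb R^d$, that $x\in U$, and that $f$ is a Morse function. Theorem A with $\hbar=0$ and $\beta=0$ shows that the number of critical points equals the rank of $H^\pm$. Proposition 8.1 is then an identity of square matrices. It says that the $\hbar$-independent expression (2) is exactly the inverse of the higher residue pairing in its stationary phase form,
$$(g,g')\longmapsto\sum_p\frac{\langle g\rangle_{p,\hbar}\,\langle g'\rangle_{p,-\hbar}}{\mathsf h(p)} .$$
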